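\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\bL{{\mathbb L}}
\def\Gm{{\mathbb G}_m}
\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cZ{{\mathcal Z}}
\def\Mbar{{\overline{\M}}}
\def\Jbar{{\overline{\J}}}
\def\Stilde{{\widetilde{S}}}
\def\wbar{\overline{w}}
\def\dd{{\mathbf d}}
\def\G{{\Gamma}}
\def\DR{{\mathrm{DR}}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\lcm{\operatorname{lcm}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
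\theoremstyle{remark}
\newtheorem{problem}[equation]{Problem}

\begin{document}

\title{Eliashberg's Problem with Integer Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

The double ramification cycle $\DR_\dd$ is a class of codimension $g$ on $\Mbar_{g,n}$ that detects when a divisor $\sum d_jx_j$ of degree $0$ is principal. It is obtained by pulling back the zero section of the universal jacobian, and Eliashberg asked for a formula for it. Hain \cite{hain} found one over the locus $\M_{g,n}^c$ of curves of compact type:
\begin{equation}
\label{eqn:hain}
\DR_\dd = \frac{\Theta_\dd^g}{2^g g!} \in H^{2g}(\M_{g,n}^c,\Q),
\end{equation}
where $\Theta_\dd$ is an explicit integral divisor class. Grushevsky and Zakharov \cite{gz} proved it in the rational Chow ring. Janda, Pandharipande, Pixton and Zvonkine \cite{jppz} showed that on all of $\Mbar_{g,n}$ the cycle equals Pixton's graph sum $P_\dd^g$. That formula now has twisted and universal versions \cite{bhpss} and a logarithmic version \cite{hmpps,ch}. There are also analogues for degenerating abelian varieties \cite{bfim} and in $K$-theory \cite{amini}.

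The formulas of Hain and Pixton were proved with rational coefficients, but $\DR_\dd$ is an integral class. The purpose of this paper is to prove integral forms of both. Set
\begin{equation}
\label{eqn:constants}
N_k = \prod_p p^{\,\sum_{i\ge 0}\lfloor 2k/((p-1)p^i)\rfloor},\qquad
T_k = \prod_p p^{\lfloor k/(p-1)\rfloor},\qquad
K_k = T_k\prod_{m=1}^k 2^m m!.
\end{equation}
The $N_k$ are Minkowski's numbers $24, 5760, 2903040,\dots$, and the $T_k$ are the denominators of the Todd polynomials. No prime greater than $k+1$ divides $K_k$. The main result (Theorem~\ref{thm:main}) is that, for all $n\ge 1$ and all $\dd$,
$$
K_gN_g\,\DR_\dd = K_gN_g\,P_\dd^g \quad\text{in the integral Chow group } CH^g(\Mbar_{g,n}).
$$
In particular, Pixton's formula holds as it stands over $\Z[1/(2g+1)!]$. Over $\Z[1/(g+1)!]$ it holds after multiplication by the product of the primes $p$ with $g+1<p\le 2g+1$. Both statements are best possible. Indeed, every multiplier that works for all $\dd$ is divisible by
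$$
2^g g!\,\lcm(3,5,\dots,2g+1)
$$
(Corollary~\ref{cor:sharp}). So $K_gN_g$ involves exactly the right primes, and it has the right exponent at every prime greater than $g+1$. The optimal exponents of the remaining primes are not determined here. The twisted and logarithmic formulas, and the relations of Clader and Janda \cite{cj}, are made integral at the same time.

More is true over $\M_{g,n}^c$ (Theorem~\ref{thm:compact}). There the factor $K_g$ is unnecessary. Also, the right-hand side of (\ref{eqn:hain}) makes sense over $\Z[1/g!]$, and over this ring we find the exact order of the difference of the two sides for every $\dd$. When the $d_j$ have no common factor, it is the product of all primes $p$ with $g<p\le 2g+1$.

Torsion questions of this kind have been studied before. Morita showed that the $(g+1)$st power of the theta class is torsion over the moduli space of smooth curves, with an explicit annihilator; see Randal-Williams \cite{rw}. For $\dd=0$, formula (\ref{eqn:hain}) says that $\lambda_g$ is torsion. Its order was studied by Ekedahl and van der Geer \cite{evdg} and recently in \cite{order}, and we claim nothing new about it. Hasan, Hassan, Lin, Manivel, McBeath and Moonen \cite{fourier} developed Fourier duality for abelian schemes over $\Z[1/(2g+d+1)!]$, where $d$ is the dimension of the base. Our constants depend only on $g$.

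The proof over $\Mbar_{g,n}$ has two steps. The first computes the zero section of a compactified jacobian. It follows the strategy of Chiodo and Holmes \cite{ch}, who observed that this class is the direct image of a Chern class on the space of $r$th roots of the universal line bundle, for every $r$. We use only those $r$ that are prime to a given $p$, bound the degree in $r$, and reach $r=0$ by interpolation. The second step pushes the result down to $\Mbar_{g,n}$. The rational theorems cannot be quoted here, as they give no control of torsion. Instead we show that the logarithmic formula pushes forward to Pixton's formula {\em as a piecewise polynomial}. Consequently, the proof uses no Gromov--Witten theory.

\medskip

\noindent{\it Note to the reader:} The results over $\M_{g,n}^c$ need only Sections~\ref{sec:notation}--\ref{sec:compact}. Twisted curves are used in Section~\ref{sec:roots} and Artin fans in Section~\ref{sec:stable}.

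\section{Notation and Conventions}
\label{sec:notation}

The ground field is $\C$, and $g\ge 2$, $n\ge 1$. Chow groups have {\em integer} coefficients. A subscript $(p)$ denotes localization at a prime $p$. An identity holds over $\Z$ if it holds over every $\Z_{(p)}$.

Each moduli stack $X$ of curves or line bundles that we use is a smooth quotient stack with quasi-projective coarse space. By \cite{eg}, for each $k$ there is a smooth morphism $S\to X$ from a quasi-projective variety that induces an isomorphism on $CH^i$ for all $i\le k$. We call $S$ an {\em approximation} of $X$. For the Artin stacks of Section~\ref{sec:stable} we use Kresch's Chow groups \cite{kresch}.

Write $K(S)$ for the Grothendieck ring of vector bundles. If $L$ is a line bundle on a quasi-projective scheme $S$, then $L-1$ is nilpotent, so
$$
L^u := \sum_j \binom uj (L-1)^j \in K(S)_{(p)}
$$
is defined for $u\in\Z_{(p)}$. A unipotent element of $K(S)_{(p)}$ of finite order prime to $p$ equals $1$. For smooth $S$, the total Chern class extends to $K(S)_{(p)}$, because the group $1+CH^{>0}(S)_{(p)}$ is a $\Z_{(p)}$-module.

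The numbers $N_k$ enter through interpolation.

\begin{lemma}
\label{lem:interp}
For each prime $p$ there are distinct and arbitrarily large integers $r_0,\dots,r_{2k}$, all prime to $p$, such that
$$
N_k\Big/\prod_{j\neq i}(r_i-r_j) \in \Z_{(p)} \quad\text{for all } i.
$$
Hence there are $\mu_i,\mu_i'\in\Z_{(p)}$ such that every $c(r)=c_0+\dots+c_{2k}r^{2k}\in\Q[r]$ satisfies
$$
N_kc_0=\sum\mu_i\,c(r_i),\qquad N_kc_{2k}=\sum\mu_i'\,c(r_i).
$$
\end{lemma}

\begin{proof}
If $p=2$, take consecutive odd numbers. The product is $\pm 2^{2k}i!(2k-i)!$. It divides $2^{2k}(2k)!$, which has the same $2$-adic valuation as $N_k$.

If $p$ is odd, take consecutive powers of a primitive root $a>1$ mod $p^2$. Put $\Pi_i=\prod_{j=1}^i(a^j-1)$. The product is a unit times $\Pi_i\Pi_{2k-i}$. This divides $\Pi_{2k}$, which has the same $p$-adic valuation as $N_k$. The second assertion is Lagrange's formula.
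\end{proof}

\section{The Zero Section}

\subsection{The compactified jacobian}
\label{sec:jbar}

We recall what we need from \cite{kp} and \cite[\S1.6, \S4]{hmpps}. Fix a non-degenerate stability condition sufficiently close to $0$. Let $\Jbar$ be the stack of pairs $(C,L)$, where $C$ is a quasi-stable model of a stable $n$-pointed curve of genus $g$, and $L$ is an admissible stable line bundle of degree $0$, trivialized at $x_1$.

The stack $\Jbar$ is smooth, is representable over $\Mbar_{g,n}$, and has projective coarse space. Its universal curve $\pi:C\to\Jbar$ is {\em versal}, which means that the map to the stack of prestable curves is smooth. If a subcurve $Y$ of a fiber meets its complement in $k_Y$ points, then
\begin{equation}
\label{eqn:stable}
\deg L|_Y\le k_Y/2.
\end{equation}
The universal jacobian $\J$ of line bundles of multidegree $0$ on stable curves is open in $\Jbar$. Its zero section is the locus in $\Jbar$ where $L$ is trivial. Denote its class by $\eta\in CH^g(\Jbar)$.

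For a line bundle $L$ of degree $0$ on a family of nodal curves, set
$$
\Theta=\Theta(L) := -\pi_\ast\big(c_1(L)^2\big).
$$
This class commutes with base change, and is unchanged when $L$ is tensored with a line bundle from the base.

Suppose that $\dd\in\Z^n$ and $\sum d_j=(2g-2)\tau$ with $\tau\in\Z$. Eliashberg's case is $\tau=0$. Set $L_\dd=\O(\sum d_jx_j)\otimes\omega^{-\tau}$. Let $\Sigma$ be the cone stack of stable tropical curves. There is a subdivision $\Sigma'$ of $\Sigma$, with associated modification $\rho:\M'\to\Mbar_{g,n}$, that has the following property. Over $\M'$ the universal curve has a quasi-stable model $C'$, with a piecewise linear function $\alpha$ with integer slopes on its dual graphs, such that the twist $L'=L_\dd(\alpha)$ is admissible and stable. Over each point, the pair $(C',\alpha)$ is unique up to adding a constant to $\alpha$. After refining $\Sigma'$, we may assume that it is smooth, and projective over $\Sigma$. The pair $(C',L')$ defines a morphism $\sigma:\M'\to\Jbar$.

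\begin{definition}
The {\em double ramification cycle} is $\DR_\dd=\rho_\ast\sigma^\ast\eta\in CH^g(\Mbar_{g,n})$.
\end{definition}

Equivalently, $\DR_\dd$ is the intersection of the zero section of $\J$ with the closure of the section $F_\dd$ defined by $L_\dd$ over $\M_{g,n}$. So it is independent of all choices, and it equals $F_\dd^\ast\eta$ wherever $F_\dd$ extends. Rationally, $\DR_\dd$ and $\sigma^\ast\eta$ are the usual and the logarithmic double ramification cycles \cite{hkp,hmpps}.

\subsection{The zero section as a Chern class}

The next lemma is a form of the description of the zero section used in \cite{dudin,hkp,ch}.

\begin{lemma}
\label{lem:chern}
Let $\pi:C\to S$ be a family of nodal curves, possibly twisted at the nodes, with a section $x_1$ in the smooth locus. Let $L$ be a line bundle, trivialized along $x_1$, with Euler characteristic $1-g$ on the fibers. Suppose that every non-zero section of $L$ on a fiber is nowhere zero. Then $1-R\pi_\ast L$ is the class of a vector bundle of rank $g$. This bundle has a section whose zero scheme is the locus where $L$ is trivial.
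\end{lemma}

\begin{proof}
The bundle $L(-x_1)$ has no sections on any fiber. So $V=R^1\pi_\ast L(-x_1)$ is locally free of rank $g$ and commutes with base change. The connecting map $\O_S=x_1^\ast L\to V$ represents $R\pi_\ast L$. It vanishes after a base change exactly when the trivialization along $x_1$ extends to a section of $L$. Such a section trivializes $L$.
\end{proof}

This applies over $\Jbar$. Indeed, let $Y$ be the union of the components on which a non-zero section of $L$ is not identically zero. The section vanishes at the $k_Y$ points where $Y$ meets its complement. By (\ref{eqn:stable}), $k_Y=0$, so $Y$ is the whole fiber. Since $\deg L=0$, the section has no zeros. The zero section is smooth of codimension $g$, and therefore
\begin{equation}
\label{eqn:eta}
\eta=c_g(-R\pi_\ast L).
\end{equation}

\begin{proposition}
\label{prop:poly}
Let $\pi:C\to S$ be a projective versal family over a smooth quasi-projective variety, and let $L$ have degree $0$. For each $i\ge0$ there are finitely many classes $\gamma\in CH^i(S)$, and integer-valued polynomials $f_\gamma$ of degree less than $2i$, such that
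$$
c_i(-R\pi_\ast L^u)=\binom{\binom u2}{i}\Theta^i+\sum_\gamma f_\gamma(u)\,\gamma.
$$
This holds in $CH^i(S)$ for $u\in\Z$, and in $CH^i(S)_{(p)}$ for $u\in\Z_{(p)}$.
\end{proposition}

\begin{proof}
Put $v_j=-R\pi_\ast\big((L-1)^j\big)$. Then
$$
c(-R\pi_\ast L^u)=c(v_0)\prod_{j\ge1}\ \sum_{m\ge 0}\binom{\binom uj}{m}\big(c(v_j)-1\big)^m .
$$
The variety $C$ is smooth. The class $(L-1)^j$ is supported in codimension $j$, where its cycle represents $c_1(L)^j$ \cite[\S15.1]{fulton}. So $v_j$ is supported in codimension $j-1$, and $c_1(v_2)=\Theta$. Thus the term indexed by $(j,m)$ has degree $jm$ in $u$ and codimension at least $m\max(1,j-1)$. The result follows because $j\le 2\max(1,j-1)$, with equality only for $j=2$.
\end{proof}

\section{The Integral Problem over $\M_{g,n}^c$}
\label{sec:compact}

In this section $\sum d_j=0$. Denote the restriction of $\J$ to $\M_{g,n}^c$ by $\J^c$. Index the boundary classes $\delta_h^P$ of $\M_{g,n}^c$ by the genus $h$ and the set $P$ of markings on the side of the node that does not contain $x_1$. Let $Y_h^P$ be the divisor in the universal curve swept out by these sides, and put $d_P=\sum_{j\in P}d_j$.

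The section $F_\dd$ of $\J^c$ is given by the line bundle $L=\O(\sum d_jx_j+\sum d_PY_h^P)$, which has multidegree $0$. Hence $\pi_\ast(c_1(L)\cdot Y_h^P)=0$, and
$$
\Theta_\dd := F_\dd^\ast\Theta=-\sum_j d_j\,x_j^\ast c_1(L)=\sum_j d_j^2\psi_j-\sum_{h,P}d_P^2\,\delta_h^P .
$$
Here the $\psi_j$ are the usual cotangent classes, rather than the pulled back ones used in \cite{hain}. The divisor class in Hain's theorem is $\Theta_\dd/2$.

\begin{theorem}
\label{thm:compact}
The following hold on $\M_{g,n}^c$.
\begin{enumerate}
\item In $CH^g(\M_{g,n}^c)$ we have $N_g\DR_\dd=\dfrac{N_g}{2^gg!}\,\Theta_\dd^g$.

\item In $CH^g(\M_{g,n}^c)[1/g!]$ we have
$$
(2g-1)!!\,\Theta_\dd^g=(2g)!\,\DR_\dd+\binom{2g}{g}\lambda_g .
$$

\item The order of $\DR_\dd-\Theta_\dd^g/(2^gg!)$ is the same in $CH^g(\M_{g,n}^c)[1/g!]$ and in $H^{2g}(\M_{g,n}^c,\Z[1/g!])$. It is the product of the primes $p$ with $g<p\le 2g+1$ such that $p-1$ divides $2g$ or some $d_j$ is prime to $p$.

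\item If $q\le 2g+1$ is odd and some $d_j$ is prime to $q$, then $q$ divides the order of $2^gg!\,\DR_\dd-\Theta_\dd^g$ in $H^{2g}(\M_{g,n}^c,\Z)$.
\end{enumerate}
\end{theorem}

\subsection{Upper bounds}

Pull $\J^c$ back to an approximation of $\M_{g,n}^c$. For $u\in\Z$, let $[u]$ be multiplication by $u$, and put $F(u)=[u]^\ast\eta=c_g(-R\pi_\ast L^u)$. By Proposition~\ref{prop:poly},
\begin{equation}
\label{eqn:F}
F(u)=\sum_{j=0}^{2g}\binom uj F_j,\quad\text{where } F_j\in CH^g(\J^c) \text{ and } F_{2g}=(2g-1)!!\,\Theta^g.
\end{equation}
The cohomological form of the next lemma goes back to Sullivan \cite{sullivan}.

\begin{lemma}
\label{lem:homog}
If $a$ is prime to $p$, then $F(a)=a^{2g}\eta$ in $CH^g(\J^c)_{(p)}$.
\end{lemma}

\begin{proof}
Since $[a]^\ast L=L^a$, we have $[a]^\ast L^{1/a}=L$. So $\gamma=c_g(-R\pi_\ast L^{1/a})$ satisfies $[a]^\ast\gamma=\eta$. Applying $[a]_\ast$ gives $a^{2g}\gamma=\eta$. Now apply $[a]^\ast$.
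\end{proof}

To prove (1), fix $p$ and take $r_i$ and $\mu_i'$ from Lemma~\ref{lem:interp} with $k=g$. By (\ref{eqn:F}), the sum $\sum\mu_i'F(r_i)$ equals $(N_g/(2g)!)F_{2g}$. By Lemma~\ref{lem:homog} it equals $N_g\eta$. Pull back along $F_\dd$.

Now suppose that $p>g$, so that $p$ is odd. Lemma~\ref{lem:homog} applies to all $a$ with $0<|a|\le g$, and $F(0)=(-1)^g\lambda_g$. So
\begin{equation}
\label{eqn:central}
(2g-1)!!\,\Theta^g=\sum_{a=-g}^g(-1)^{g-a}\binom{2g}{g+a}F(a)=(2g)!\,\eta+\binom{2g}g\lambda_g
\end{equation}
over $\Z_{(p)}$. This proves (2).

Restricting Lemma~\ref{lem:homog} to the zero section gives $(a^{2g}-1)\lambda_g=0$. Take $a$ to be a primitive root mod $p^2$. Since $p\nmid 2g$, we find that $p\lambda_g=0$ over $\Z_{(p)}$, and that $\lambda_g=0$ unless $p-1$ divides $2g$. Put $e=\eta-\Theta^g/(2^gg!)$. By (\ref{eqn:central}), $(2g)!\,e=-\binom{2g}g\lambda_g$. There are three cases.
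\begin{itemize}
\item If $p>2g+1$, then $e=0$.
\item If $p=2g+1$, then $(2g)!$ is a unit, so $pe=0$.
\item If $g<p\le 2g$, then $p$ divides $\binom{2g}g$, and divides $(2g)!$ exactly once. Again $pe=0$.
\end{itemize}

Finally, suppose that $p$ divides every $d_j$ and that $p-1$ does not divide $2g$. Then $F(u)-u^{2g}\eta$ vanishes at the $2g+1$ consecutive integers $-g,\dots,g$. Its $(2g+1)$st difference is zero, so it vanishes identically. Therefore $[p]^\ast e=p^{2g}e=0$, and $F_\dd^\ast e=F_{\dd/p}^\ast[p]^\ast e=0$. This shows that the order in (3) divides the stated product.

\subsection{Lower bounds}

As in \cite{evdg}, we test on curves with automorphisms. Let $q$ be odd, $3\le q\le 2g+1$. The curve $X_q: y^2=x^q+1$ has genus $(q-1)/2$. The group $G$ of $q$th roots of unity acts on it by scaling $x$, and fixes $\infty$ and $P_\pm=(0,\pm1)$. We have $H^\bullet(BG,\Z)=\Z[t]/(qt)$, where $t$ is the class of the character of $dx$. The divisor class $P_+-P_-$ is non-zero, and $q(P_+-P_-)$ is the divisor of $(y-1)/(y+1)$.

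Suppose that $d_j$ is prime to $q$. If $q<2g+1$, attach a smooth curve at $\infty$ to bring the genus up to $g$. Put $x_j$ at $P_+$. If $n=2$, put the other point at $P_-$. If $n>2$, put the other points on a rational tail attached at $P_-$. Let $G$ act trivially on the added components. This defines a map $BG\to\M_{g,n}^c$.

The value of $F_\dd$ at this point is $d_j(P_+-P_-)\neq0$, so $\DR_\dd$ restricts to $0$. The class $\psi_j$ restricts to $t$. At $P_-$, either the other $\psi$ class restricts to $t$, or the boundary class of the node restricts to $-t$. The node at $\infty$ has $d_P=0$. So $\Theta_\dd$ restricts to $2d_j^2t$, whose $g$th power has order $q$. This proves (4), and (3) at the primes that do not divide every $d_j$.

It remains to treat the primes $p>g$ for which $p-1$ divides $2g$. If $p=2g+1$, use $X_p$. If $p=g+1$, use two copies of $X_p$ joined at $\infty$, with the diagonal action. Put all the marked points on a rational tail attached at $P_+$, or put $x_1$ at $P_+$ if $n=1$. Then $BG$ maps into the zero section. So $\Theta_\dd$ restricts to $0$, and $\DR_\dd$ to $\pm\lambda_g$. The holomorphic forms $x^{i-1}dx/y$ on $X_p$ have characters $it$, for $1\le i\le(p-1)/2$. Hence $\lambda_g$ restricts to a non-zero multiple of $t^g$. This completes the proof of Theorem~\ref{thm:compact}. \qed

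\section{Pixton's Class}

\subsection{Boundary strata}
\label{sec:strata}

Let $C\to S$ be a versal family of $n$-pointed nodal curves of genus $g$, with a line bundle $L$ of degree $0$. Let $S^{(m)}$ parametrize a point of $S$, an ordered list of $m$ distinct nodes of its fiber, and an ordering of the branches at each of these nodes. The map $\xi_m:S^{(m)}\to S$ is finite and unramified. Its normal bundle is a sum of line bundles with classes
$$
\ell_e=-\psi_e-\psi_e',
$$
where $\psi_e,\psi_e'$ are the cotangent classes of the branches at the $e$th node. Write $\xi=\xi_1$.

The excess intersection formula expands $\xi_\ast(y_1)\cdots\xi_\ast(y_t)$ as a sum over the partitions of $\{1,\dots,t\}$ into blocks, with a choice of relative orientations within each block. A partition with $m$ blocks, of sizes $t_e$, contributes $\xi_{m\ast}(y_1\cdots y_t\prod\ell_e^{t_e-1})$. If $y$ is invariant under exchange of the branches, this rule gives the formal identity
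\begin{equation}
\label{eqn:exp}
\exp\big(\tfrac12\xi_\ast y\big)=\sum_{m\ge0}\frac1{2^mm!}\,\xi_{m\ast}\prod_{e=1}^m\frac{\exp(\ell_ey_e)-1}{\ell_e}.
\end{equation}

The chosen nodes determine a dual graph $\G$ with $m$ edges and a multidegree $\delta$. Each type $(\G,\delta)$ accounts for $2^mm!/|\Aut(\G,\delta)|$ isomorphic open and closed parts of $S^{(m)}$. Denote the restriction of $\xi_m$ to one of them by $\xi_{\G,\delta}$.

\subsection{The graph sum}

A {\em weighting mod $r$} of $(\G,\delta)$ is a function $w$ from the half-edges, not counting legs, to $\Z/r$. It must satisfy $w(h)+w(h')=0$ on each edge $e=\{h,h'\}$, and its values at each vertex $v$ must sum to $\delta(v)$. There are $r^{h^1(\G)}$ weightings. Let $\wbar(h)\in\{0,\dots,r-1\}$ represent $w(h)$, and put $\langle w\rangle_e=\wbar(h)\wbar(h')$. We use the following result of Pixton.

\begin{proposition}[{\cite[Appendix, Prop.~$3''$]{jppz}}]
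\label{prop:pixton}
For every polynomial $f$ with rational coefficients, $r^{-h^1(\G)}\sum_wf(\wbar)$ agrees with a polynomial in $r$ for all large $r$.
\end{proposition}

The degree of this polynomial is at most $\deg f$, since it is an average of numbers of size $O(r^{\deg f})$. Denote its constant term by $[\ \ ]_{r=0}$. Pixton's class of codimension $k$ is
\begin{equation}
\label{eqn:P}
P^k(C,L)=\sum_{i,\G,\delta,a}
\frac{\big[r^{-h^1(\G)}\sum_w\prod_e\langle w\rangle_e^{a_e}\big]_{r=0}}
{2^k\,i!\,\prod_e a_e!\ |\Aut(\G,\delta,a)|}\ \Theta^i\,\xi_{\G,\delta\ast}\prod_e\ell_e^{a_e-1}.
\end{equation}
The sum is over $i\ge0$ and isomorphism classes of $(\G,\delta,a)$, where $a$ assigns a positive integer to each edge and $i+\sum a_e=k$. For $L_\dd$ on the universal curve over $\Mbar_{g,n}$ we write $P_\dd^k$. When $\tau=0$ we have $\Theta(L_\dd)=\sum d_j^2\psi_j$, and $P^k_\dd$ is $2^{-k}$ times the class in \cite{jppz}.

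Say that $NP^k$ is {\em integral} if $N$ times each coefficient in (\ref{eqn:P}) is an integer. It then defines an element of $CH^k(S)$. Put $D_k=2^kk!\,T_k$, which divides $K_k$.

\begin{lemma}
\label{lem:integral}
$D_kN_kP^k$ is integral.
\end{lemma}

\begin{proof}
The polynomial in the numerator of (\ref{eqn:P}) has degree at most $2k$, and its values at large $r$ prime to $p$ lie in $\Z_{(p)}$. By Lemma~\ref{lem:interp}, $N_k$ times its constant term is an integer. Suppose that $\G$ has $m$ edges, of which $m_j$ have $a_e=j$. Then $|\Aut(\G,\delta,a)|$ divides $2^m\prod m_j!$. Finally, $i!\prod_j(j!)^{m_j}m_j!$ divides $k!$, and $2^m$ divides $T_k$.
\end{proof}

\subsection{A congruence}

We also need a form of the divisibility in Proposition~\ref{prop:pixton} that is uniform in the multidegree. Reduction modulo large primes already appears in Pixton's proof. The argument below is modelled on Wilson's proof of the Ax--Katz theorem \cite{wilson}.

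\begin{lemma}
\label{lem:congruence}
Let $r$ be a prime and let $w_1,\dots,w_s$ be affine functions on $\F_r^b$. If $f$ is a polynomial over $\Z_{(r)}$ of degree less than $r-1$, then $\sum_{z\in\F_r^b}f(\wbar_1(z),\dots,\wbar_s(z))$ is divisible by $r^b$.
\end{lemma}

\begin{proof}
Let $v$ be the $r$-adic valuation and $\Delta$ the forward difference operator. On $r$-periodic functions $(1+\Delta)^r=1$, so $\Delta^r$ is a multiple of $r\Delta$ in $\Z[\Delta]$. Hence, for $j\ge1$, the $j$th difference of an integer-valued periodic function is divisible by $r^{\lfloor(j-1)/(r-1)\rfloor}$.

Write the least residue of $x\ge0$ as $\overline x=\sum_m a_m\binom xm$. The function $\Delta\overline x-1$ is $r$ times a periodic integer-valued function. So $v(a_m)\ge1+\lfloor(m-2)/(r-1)\rfloor$ for $m\ge2$. It follows that $v(a_m)\ge(m-1)/(r-1)$ for all $m$.

We may assume that $f$ is a monomial, of degree $D$. Lift the $w_i$ to affine functions with non-negative integer coefficients, and let $z$ range over $\{0,\dots,r-1\}^b$. An integer-valued polynomial of degree $M$ in $z$ is an integral combination of the products $\prod_j\binom{z_j}{m_j}$ with $\sum m_j\le M$. So $f(\wbar(z))$ is a combination of these products, with coefficients of valuation at least $(\sum m_j-D)/(r-1)$. Also $\sum_{x=0}^{r-1}\binom xm=\binom r{m+1}$ has valuation at least $1-m/(r-1)$. The sum in question therefore has valuation at least $b-D/(r-1)>b-1$.
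\end{proof}

\section{Roots of the Universal Line Bundle}
\label{sec:roots}

In this section we compute the zero section of $\Jbar$.

\begin{theorem}
\label{thm:jbar}
In the integral Chow ring of $\Jbar$,
$$
D_gN_g\,P^g(C,L)=D_gN_g\,\eta\qquad\text{and}\qquad D_kN_k\,P^k(C,L)=0\ \text{ for } k>g.
$$
\end{theorem}

Pulling back along $\sigma$ gives an integral form of the formula of \cite{hmpps} for the logarithmic double ramification cycle.

\subsection{The approach and reduction}

Fix $k\ge g$, a prime $p$ and an approximation $S$ of $\Jbar$. Put $\eta_k=\eta$ if $k=g$, and $\eta_k=0$ if $k>g$. Let $r$ be a positive integer prime to $p$.

Let $\nu:\Stilde\to S$ be the stack of twisted structures on $C$ with stabilizers of order $r$ at all nodes. It is obtained by taking an $r$th root of each local branch of the boundary of $S$ \cite{olsson}. It is smooth, and $\nu$ is flat.

\begin{lemma}
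\label{lem:injective}
The map $\nu^\ast$ is injective on $CH^\bullet(S)_{(p)}$.
\end{lemma}

\begin{proof}
Blow up strata of $S$ until the boundary has simple normal crossings. By pulling back the $r$th power maps of projective spaces, we obtain a finite flat cover on which the line bundle of each boundary component has an $r$th root. Cyclic covers then extract $r$th roots of the canonical sections of these bundles. The result is a proper map $f:Y\to S$ with $f_\ast[Y]=r^c[S]$ for some $c$. It lifts to $\Stilde$, because the local equation of each branch pulls back to a monomial in the boundary components. If $\nu^\ast y=0$, then $r^cy=f_\ast(f^\ast y\cap[Y])=0$.
\end{proof}

Let $\epsilon:R\to\Stilde$ parametrize the $r$th roots $\N$ of $L$ on the twisted curve, compatibly trivialized along $x_1$. It is finite and \'etale of degree $r^{2g}$ \cite{chiodo:twisted}. Let $\varpi:\cC\to R$ be the twisted curve. Its total space is smooth.

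The $r$th power of a section of $\N$ on a fiber is a section of $L$. So Lemma~\ref{lem:chern} applies to $\N$. The locus where $\N$ is trivial is mapped isomorphically by $\epsilon$ onto the inverse image of the zero section in $\Stilde$. Therefore, as in \cite{ch},
\begin{equation}
\label{eqn:push}
r^{2k-2g}\,\epsilon_\ast c_k(-R\varpi_\ast\N)=\nu^\ast\eta_k .
\end{equation}
We will expand $D_k$ times the left-hand side with coefficients that are polynomials in $r$ of degree at most $2k$.

\subsection{The contribution of the nodes}

Replace $R$ by an approximation. Let $Z$ be the normalization of its boundary divisor, and let $Z'=R^{(1)}$ be the \'etale double cover of $Z$ that orders the branches. Denote their maps to $R$ by $\iota$ and $\xi$. The nodes of $\cC$ form a gerbe $\cZ$ over $Z$. Let $i:\cZ\to\cC$ be the inclusion, and $\cZ'$ the pullback of $\cZ$ to $Z'$.

On $\cZ'$ the conormal bundle of $i$ is $A\oplus B$, where $A$ and $B$ are the cotangent lines of the two branches. Here $A^r=\bL$ and $B^r=\bL'$ are the coarse cotangent lines, with classes $\psi$ and $\psi'$, and $AB$ is the conormal bundle of $\xi$. The stabilizer acts on $\N$ as it does on $A^w$, where $w$ is a locally constant function $Z'\to\Z/r$. Put $u=1/r$ and $x=\wbar/r$.

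\begin{lemma}
\label{lem:ktheory}
There is a class $y\in K(Z)_{(p)}$ such that $R\varpi_\ast\N=R\pi_\ast L^u+\iota_\ast y$, and such that the pullback of $y$ to $Z'$ is
$$
y'=\frac{L^u}{r}\sum_{\zeta^r=1,\ \zeta\ne1}\frac{\zeta^w-1}{(1-\zeta\bL^u)(1-\zeta^{-1}\bL'^{\,u})}.
$$
\end{lemma}

\begin{proof}
The class $U=\N L^{-u}\in K(\cC)_{(p)}$ satisfies $U^r=1$. On the scheme $\cC-\cZ$ it is unipotent, and so equals $1$. Thus $U-1=i_\ast z$ for some $z\in K(\cZ)_{(p)}$. The idempotent $e_U=(1+U+\dots+U^{r-1})/r$ kills $U-1$. Replacing $z$ by $(1-e_U)z$, we may assume that $e_Uz=0$. Let $y$ be the direct image of $L^uz$ in $K(Z)_{(p)}$. The first assertion follows from $\N=L^u+i_\ast(L^uz)$.

Put $\chi=A\bL^{-u}$. Then $K(\cZ')_{(p)}=K(Z')_{(p)}[\chi]/(\chi^r-1)$. Direct image to $Z'$ takes the coefficient of $\chi^0$, which is the average of the values at $\chi=\zeta$. On $\cZ'$ we have $B=\chi^{-1}\bL'^{\,u}$ and $U=\chi^w$. Indeed, in each case the ratio of the two sides is a unipotent element of $K(Z')_{(p)}$ whose $r$th power is $1$. The self-intersection formula gives
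$$
(1-\chi\bL^u)(1-\chi^{-1}\bL'^{\,u})\,z=\chi^w-1 .
$$
This determines the value of $z$ at each $\zeta\ne1$, since $1-\zeta$ is a unit at $p$. The value at $\zeta=1$ is $0$, because $e_Uz=0$.
\end{proof}

Next we use Pappas' integral Riemann--Roch theorem \cite[Thm.~2.2]{pappas}. Let $\iota$ be a projective morphism of relative dimension $-1$ between smooth quasi-projective varieties in characteristic $0$. The theorem asserts that
$$
T_j\ch_j(\iota_\ast y)=\iota_\ast\big(T_j\,[\ch(y)\Td(\iota)]_{j-1}\big)
$$
in the integral Chow group. The left-hand side means $(T_j/j!)\,s_j(\iota_\ast y)$, where $s_j=j!\ch_j$ is the Newton class. On the right, $\iota_\ast$ is applied to an integral polynomial in the $s_i(y)$ and the Chern classes of the virtual tangent bundle.

In our case $\Td(\xi)=(e^{u(\psi+\psi')}-1)/(u(\psi+\psi'))$. Apply the identity
$$
\frac{1-XY}{(1-X)(1-Y)}=\frac X{1-X}+\frac1{1-Y}
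$$
with $X=\zeta e^{u\psi}$ and $Y=\zeta^{-1}e^{u\psi'}$, and sum over $\zeta$. This gives the identity of formal power series
$$
\ch(y')\Td(\xi)=r\,e^{uc_1(L)}\,\frac{\beta(x,\psi')-\beta(x,-\psi)}{\psi+\psi'},
\qquad \beta(x,z)=\frac{e^{xz}-1}{e^z-1}.
$$
Rationally, this is the node term in the formulas of \cite{chiodo:grr,ch}. The coefficient of $z^i$ in $\beta$ is a polynomial of degree $i+1$ in $x$. For $i=1$ it is $(x^2-x)/2$. Since $Z'\to Z$ has degree $2$, we conclude that
\begin{equation}
\label{eqn:b}
b_j := 2T_j\ch_j(\iota_\ast y)=r\,\xi_\ast f_j .
\end{equation}
Here $f_j$ is a universal form of degree $j-1$ in $c_1(L),\psi,\psi'$ with the following properties:
\begin{enumerate}
\item its coefficients lie in $\Q[u,x]$ and have total degree at most $j+1$;
\item their values at $(u,x)=(1/r,\wbar/r)$ lie in $\Z_{(p)}$;
\item $f_1=x^2-x$.
\end{enumerate}
Property (2) holds because $y'$ is a $\Z_{(p)}$-linear combination of monomials in $L,\bL,\bL'$, and because the polynomial in Pappas' theorem is integral.

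\subsection{Proof of Theorem~\ref{thm:jbar}}

By Newton's identities, $m!\,c_m$ is an integral polynomial of weight $m$ in the $s_j$. If $j_1+\dots+j_t\le k$, then $\prod 2T_{j_a}$ divides $2^kT_k$. So for $m\le k$, the class $D_kc_m(-\iota_\ast y)$ is a universal integral polynomial of weight $m$ in the $b_j$. As $b_1=4\ch_1(\iota_\ast y)$, the term that involves only $b_1$ is $D_k(-b_1/4)^m/m!$.

Combine this with Lemma~\ref{lem:ktheory} and Proposition~\ref{prop:poly}. We find that $D_kc_k(-R\varpi_\ast\N)$ is a finite sum of terms
\begin{equation}
\label{eqn:term}
f(u)\,\gamma\, b_{j_1}\cdots b_{j_t},\qquad \gamma\in CH^i(S),\quad i+j_1+\dots+j_t=k,
\end{equation}
where $f$ is integer-valued of degree at most $2i$. The list of the $f$, $\gamma$ and $j_a$ is independent of $r$. The total degree of (\ref{eqn:term}) in $u$ and the variables $x$ is at most $2i+\sum(j_a+1)\le 2k$. It is less than $2k$, except for the terms
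\begin{equation}
\label{eqn:top}
D_k\binom{\binom u2}i\Theta^i\,\frac{(-b_1/4)^{k-i}}{(k-i)!},\qquad 0\le i\le k .
\end{equation}

Expand the products of the classes (\ref{eqn:b}) as in Section~\ref{sec:strata}. On $R$ the normal classes are $\ell_e/r$. So the same rule holds, with $r^m\xi_{m\ast}$ in place of $\xi_{m\ast}$. The resulting identity involves only classes defined on the stack $R$, so it holds there.

Now apply $\epsilon_\ast$. On a twisted curve of type $(\G,\delta)$, the multiplicities $w$ of a root form a weighting of $(\G,-\delta)$. The roots with given multiplicities form a torsor under the $r$-torsion of the Picard group of the coarse curve, which has order $r^{2g-h^1(\G)}$. As there are $r^{2g}$ roots, each weighting occurs exactly $r^{2g-h^1(\G)}$ times. Since $\nu$ is ramified to order $r$ along each branch of the boundary, $r^m\xi_{m\ast}\nu^\ast=\nu^\ast\xi_{m\ast}$. By (\ref{eqn:push}) and Lemma~\ref{lem:injective}, we obtain
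\begin{equation}
\label{eqn:allr}
D_k\eta_k=\sum_\kappa c_\kappa(r)\,\kappa\quad\text{in } CH^k(S)_{(p)},\quad\text{for all $r$ prime to $p$}.
\end{equation}
Here $\kappa$ runs over a finite list, independent of $r$, of classes $\gamma\cdot\xi_{\G,\delta\ast}(\text{monomial})$. The coefficients are
$$
c_\kappa(r)=r^{2k-h^1(\G)}\sum_w f_\kappa(1/r,\wbar/r)\in\Z_{(p)},
$$
where $f_\kappa$ is a rational polynomial of total degree at most $2k$.

The homogeneous part of $f_\kappa$ of degree $j$ contributes $r^{2k-j}$ times the average of a polynomial in $\wbar$ of degree at most $j$. By Proposition~\ref{prop:pixton}, $c_\kappa(r)$ is therefore a polynomial of degree at most $2k$ for large $r$. Its constant term vanishes unless $\kappa$ comes from (\ref{eqn:top}).

Take the combination of the identities (\ref{eqn:allr}) at $r=r_i$ with the coefficients $\mu_i$ of Lemma~\ref{lem:interp}. Since $\sum\mu_i=N_k$, this gives
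$$
D_kN_k\,\eta_k=\sum_\kappa \big(N_kc_\kappa(0)\big)\kappa,\qquad\text{with } N_kc_\kappa(0)\in\Z_{(p)}.
$$

It remains to identify the rational numbers $c_\kappa(0)$. The expression $r^{2i}\binom{\binom{1/r}2}i$ is a polynomial in $r$ with constant term $1/(2^ii!)$, and
$$
-r^2b_1/4=\tfrac12\,r\,\xi_\ast\big(\langle w\rangle/2\big).
$$
The numbers $\langle w\rangle_e$ do not change when $w$ is replaced by $-w$. So by (\ref{eqn:exp}), when the terms that belong to isomorphic $(\G,\delta,a)$ are collected, the $c_\kappa(0)$ add up to $D_k$ times the coefficients of (\ref{eqn:P}). Thus $D_kN_k\eta_k=D_kN_kP^k$ over $\Z_{(p)}$. As $p$ is arbitrary, the theorem follows. \qed

\section{The Integral Problem over $\Mbar_{g,n}$}
\label{sec:stable}

We can now prove the main result. The constants are those of (\ref{eqn:constants}).

\begin{theorem}
\label{thm:main}
Suppose that $g\ge 2$, $n\ge1$ and that $2g-2$ divides $\sum d_j$. Then $K_kN_kP_\dd^k$ is integral, and in the integral Chow ring of $\Mbar_{g,n}$ we have
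$$
K_gN_g\,\DR_\dd=K_gN_g\,P_\dd^g\qquad\text{and}\qquad K_kN_k\,P_\dd^k=0\ \text{ for } k>g .
$$
\end{theorem}

\begin{corollary}
\label{cor:sharp}
Pixton's formula $\DR_\dd=P_\dd^g$ holds over $\Z[1/(2g+1)!]$. It holds over $\Z[1/(g+1)!]$ after multiplication by the product of the primes $p$ with $g+1<p\le2g+1$. Conversely, let $\dd=(1,-1)$, and suppose that $NP_\dd^g$ is integral and equals $N\DR_\dd$ in $H^{2g}(\M_{g,2}^c,\Z)$. Then $N$ is divisible by $2^gg!\,\lcm(3,5,\dots,2g+1)$.
\end{corollary}

\begin{proof}
If $p>g+1$, the exponent of $p$ in $K_gN_g$ is $\lfloor 2g/(p-1)\rfloor$. This is $1$ when $p\le 2g+1$, and $0$ otherwise.

For the converse, the coefficient of $\Theta^g$ in (\ref{eqn:P}) shows that $2^gg!$ divides $N$. Only trees contribute over $\M_{g,n}^c$. A tree has a single weighting, and $[\langle w\rangle_e]_{r=0}=-d_P^2$, where $P$ is the set of markings on one side of $e$. By (\ref{eqn:exp}), $NP_\dd^g$ restricts to $(N/(2^gg!))\,\Theta_\dd^g$. Now apply Theorem~\ref{thm:compact}(4).
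\end{proof}

\subsection{Reduction to piecewise polynomials}

Let $\A$ be the Artin fan of the cone stack $\Sigma$. There is a smooth map $\Mbar_{g,n}\to\A$ \cite{ccuw}. For each stable graph $\G$, with edge set $E$, the stack $\A$ has a stratum $B(\Gm^E\rtimes\Aut\G)$ and an \'etale chart $[\mathbb A^E/\Gm^E]$. The Chow ring of the chart is the ring $\Z[\ell_e:e\in E]$ of polynomials on the cone $\R_{\ge0}^E$ of edge lengths.

\begin{lemma}
\label{lem:torsion}
If $j\le k$ and $x\in CH^j(\A)$ vanishes on every chart, then $x$ is killed by $K_k/D_k=\prod_{m<k}2^mm!$.
\end{lemma}

\begin{proof}
Let $\A_m$ be the closed union of the strata whose graphs have at least $m$ edges. Suppose that a multiple of $x$ is the direct image of a class $y$ on $\A_m$. Let $\G$ have $m$ edges. The origin $B\Gm^E$ of its chart is a finite \'etale cover of its stratum, of degree $|\Aut\G|$. The pullback of $y$ to the origin, multiplied by $\prod\ell_e$, is the restriction of that multiple of $x$ to the chart. So this pullback is zero, and $|\Aut\G|\,y$ vanishes on the stratum.

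Since $|\Aut\G|$ divides $2^mm!$, excision shows that $2^mm!\,y$ comes from $\A_{m+1}$. When $m=j$ no multiplier is needed, because $CH^0$ of a stratum is torsion free. Finally, $\A_{j+1}$ has codimension greater than $j$, so it contributes nothing to $CH^j(\A)$.
\end{proof}

The boundary classes in (\ref{eqn:P}) are pulled back from $\A$. So $D_kN_kP^k_\dd$ is a polynomial in $\Theta(L_\dd)$ with coefficients in $CH^\bullet(\A)$. On the chart of $\G$ it is $D_kN_k$ times the degree $k$ part of $e^{\Theta/2}W$, where
$$
W=\Big[r^{-h^1(\G)}\sum_w\exp Q_w\Big]_{r=0},\qquad Q_w=\frac12\sum_{e\in E}\langle w\rangle_e\,\ell_e .
$$
To see this, let $\G_F$ denote the graph obtained by contracting the edges outside a subset $F$ of $E$. The terms of (\ref{eqn:P}) that belong to $\G_F$ give the monomials of $W$ that involve exactly the variables in $F$. This is because each weighting of $\G_F$ extends in $r^{h^1(\G)-h^1(\G_F)}$ ways to $\G$.

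In the same way, the boundary classes on $\Jbar$ are pulled back from the Artin fan of the cone stack of quasi-stable graphs with a stable multidegree. Let $\A'$ be the Artin fan of $\Sigma'$, so that $\M'=\Mbar_{g,n}\times_\A\A'$. The dual graph of $C'$ and the multidegree of $L'$ define a map of Artin fans that is compatible with $\sigma$. So the pullbacks of these boundary classes along $\sigma$ come from $\A'$.

Over the chart of $\G$, the Chow ring of $\A'$ is the ring of integral piecewise polynomials on the subdivided cone \cite{brion}. Over a maximal cone of the subdivision, the dual graph of $C'$ is a subdivision $\G'$ of $\G$. The lengths $\ell_{e'}$ of its edges are integral linear functions. Let $s(h)$ be the outgoing slope of $\alpha$ along the half-edge $h$. The degree of $\O(\alpha)$ at a vertex is the sum of the outgoing slopes. So the weightings for $L'$ on $\G'$ are the functions $w+s$, where $w$ is a weighting for $L_\dd$ on $\G$.

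Choose a $\Z$-valued weighting $w^0$ for $L_\dd$ on $\G$. The line bundles $L'$ and $L_\dd$ agree over $\M_{g,n}$, so $\Theta(L')-\Theta(L_\dd)$ is a boundary divisor on $\M'$. Computing intersection numbers on the fibers shows that it is the divisor of the integral piecewise linear function $2\varphi$, where
$$
\varphi=-\sum_v\alpha(v)\Big(\deg_vL_\dd+\tfrac12\deg_v\O(\alpha)\Big)
=\sum_{e'}\Big(w^0s+\tfrac12s^2\Big)_{e'}\,\ell_{e'} .
$$
The second equality is summation by parts, and either half of $e'$ may be used to evaluate the summand.

Thus $\sigma^\ast(D_kN_kP^k)$ is a polynomial in $\Theta(L_\dd)$ with coefficients in $CH^\bullet(\A')$. Over the chart of $\G$ it is $D_kN_k$ times the degree $k$ part of $e^{\Theta/2}W'$, where
$$
W'=\Big[r^{-h^1(\G)}\sum_w\exp Q'_w\Big]_{r=0},\qquad
Q'_w=\varphi+\frac12\sum_{e'}\langle w+s\rangle_{e'}\,\ell_{e'} .
$$

\subsection{The direct image}

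Over a chart, $\rho_\ast$ takes integral piecewise polynomials to integral polynomials. It is $\Z[\ell_e]$-linear, it preserves degrees, and it takes $1$ to $1$. By flat base change, it commutes with restriction to each face $\R_{\ge0}^F$ of the cone.

\begin{proposition}
\label{prop:formal}
For every stable graph $\G$ we have $\rho_\ast W'=W$.
\end{proposition}

\begin{proof}
Discard all terms of degree greater than some $k$, and let $r$ be a large prime. Put $h=h^1(\G)$. By Proposition~\ref{prop:pixton},
\begin{equation}
\label{eqn:modr}
W\equiv r^{-h}\sum_w\exp Q_w,\qquad W'\equiv r^{-h}\sum_w\exp Q'_w \pmod r,
\end{equation}
and all four expressions have coefficients in $\Z_{(r)}$.

Each $Q'_w$ is a continuous piecewise linear function on $\R_{\ge0}^E$. Since $\langle w\rangle\equiv-w^2$ mod $r$,
$$
Q'_w-Q_w\equiv-\sum_{e'}\big((w-w^0)s\big)_{e'}\,\ell_{e'}\pmod r .
$$
Now $w-w^0$ is a $1$-cycle mod $r$, and so it lifts to an integral $1$-cycle. The sum is then the total change of $\alpha$ around that cycle, which is zero. So $Q'_w=Q_w+r\,m_w$, where $m_w$ is piecewise linear with coefficients in $\Z_{(r)}$. Write
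$$
\rho_\ast\exp(r\,m_w)=\sum_{F\subseteq E}B_F(w),
$$
where $B_F(w)$ is the sum of the monomials that involve exactly the variables $\ell_e$, $e\in F$. Then $B_\emptyset(w)=1$. For $F\ne\emptyset$ we make three observations.
\begin{enumerate}
\item $B_F(w)$ is divisible by $r^{|F|}$. Indeed, its monomials have degree at least $|F|$, and the degree $j$ part of $\exp(r\,m_w)$ is divisible by $r^j$.

\item $B_F(w)$ depends only on the restriction of $w$ to $F$. Indeed, it is determined by the restriction of $m_w$ to the face $\R_{\ge0}^F$, where the other edges have length $0$.

\item $B_F(w)=0$ if $\G_F$ has a single vertex. In that case $L_\dd$ is already stable over the face. So $\alpha$ is constant there, and $m_w$ vanishes on the face.
\end{enumerate}

The weightings with a given restriction to $F$, if there are any, form an affine space over $\F_r$ of dimension $h-h^1(\G_F)$. The coefficients of the truncated series $\exp Q_w$ have degree at most $2k<r-1$ in $\wbar$. By Lemma~\ref{lem:congruence}, the sum of $\exp Q_w$ over such a space is divisible by $r^{h-h^1(\G_F)}$. Together with (1) and (2), this shows that
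$$
r^{-h}\sum_wB_F(w)\exp Q_w
$$
is divisible by $r^{|F|-h^1(\G_F)}$. This exponent is one less than the number of vertices of $\G_F$. In view of (3), every $F\ne\emptyset$ contributes $0$ mod $r$.

By (\ref{eqn:modr}) and the $\Z[\ell_e]$-linearity of $\rho_\ast$, it follows that $\rho_\ast W'\equiv W$ mod $r$. This holds for all large primes $r$, so the two sides are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrality follows from Lemma~\ref{lem:integral}. By flat base change and the projection formula,
$$
\rho_\ast\sigma^\ast\big(D_kN_kP^k(C,L)\big)-D_kN_kP_\dd^k=\sum_{i=0}^k\Theta(L_\dd)^i\,y_i
$$
for classes $y_i\in CH^{k-i}(\A)$. On each chart, $y_i$ is $D_kN_k/(2^ii!)$ times the degree $k-i$ part of $\rho_\ast W'-W$. This is zero by Proposition~\ref{prop:formal}. By Lemma~\ref{lem:torsion}, $K_k/D_k$ kills every $y_i$. By Theorem~\ref{thm:jbar}, the first term on the left is $D_gN_g\DR_\dd$ when $k=g$, and is $0$ when $k>g$. Multiplying by $K_k/D_k$ gives the result.
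\end{proof}

\subsection{The small primes}

The factor $K_g$ arose from Newton's identities, from Riemann--Roch for the map $\iota$, and from the automorphisms of dual graphs. Theorem~\ref{thm:compact}(1) shows that it is not needed over $\M_{g,n}^c$. We do not know whether it is needed over $\Mbar_{g,n}$. Even over $\M_{g,n}^c$, parts (1) and (4) of Theorem~\ref{thm:compact} leave a gap at the primes $p\le g$.

\begin{problem}
For each prime $p\le g+1$, find the exponent of $p$ in the least $N$ such that $NP_\dd^g$ is integral and equals $N\DR_\dd$ for all $n$ and $\dd$. Does this $N$ divide $N_g$?
\end{problem}

\end{document}
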